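# Minimizing automata in linear and almost linear average time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized minimization algorithm for deterministic automata over a fixed alphabet. For every transition structure with $n$ states and a random set of final states, its average complexity is $O(n(\log\log n)^2)$. For the uniform distribution over accessible automata, we give a deterministic algorithm of average complexity $O(n)$, which is optimal. The best previous bounds in these two models were $O(n\log n)$ and $O(n\log\log n)$.

## 1. Introduction

Every regular language has a unique minimal automaton, and computing it is one of the basic operations on automata. Moore's algorithm [14] does so by partition refinement in quadratic time. Hopcroft's algorithm [9] takes time $O(n\log n)$, a bound that has stood since 1971 and that partition refinement cannot beat in the worst case [8]. Linear algorithms exist for unary automata [15], for acyclic automata [16], and when the strongly connected components are simple cycles [1]. See [6] for a survey.

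The average-case study of the problem was begun by Bassino, David and Nicaud [2]. They showed that Moore's algorithm runs in average time $O(n\log n)$ for *every* transition structure when the final states are random, and that this is tight for unary automata. When the transitions are uniformly random too, David [7] obtained $O(n\log\log n)$ for Moore's algorithm and for some implementations of Hopcroft's. For accessible automata over at least two letters, Bassino, David and Sportiello [3] showed that Moore's algorithm takes $\Theta(n\log\log n)$. We know of no better bound, for any algorithm, in either model.

In this paper we study the average complexity of the problem itself. Our main result is that random final states suffice to break the $n\log n$ barrier, whatever the transitions are: the average time drops to $O(n(\log\log n)^2)$. The algorithm first reads the finality of only a few states, and uses it to cut part of the automaton into small groups. These groups can then be sorted quickly, because the unread states are still random. The rest of the automaton is matched against a small kernel.

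Section 2 collects the tools and Section 3 proves the main theorem. Section 4 establishes the linear bound for the uniform distribution. Extensions are given in Section 5 and open problems in Section 6.

## 2. Preliminaries

### 2.1. Finite automata

The alphabet $A=\{a_1<\dots<a_k\}$ is fixed. The input is a complete, accessible, deterministic automaton $\mathcal A=(A,Q,\cdot,q_0,F)$ with $n$ states. Forgetting $F$ gives its *transition structure*.

The *output* $c(q)$ of a state is $1$ if $q\in F$ and $0$ otherwise. Auxiliary automata may have arbitrary integer outputs and no initial state. We write $d(q)$ for the number of transitions entering $q$. Complexities are measured on a word RAM with words of $\Theta(\log n)$ bits.

### 2.2. Myhill–Nerode equivalence

We write $p\sim q$ when $c(p\cdot u)=c(q\cdot u)$ for all words $u$. A *class* is a class of $\sim$, and $[q]$ is the class of $q$. A set of states is *saturated* if it is a union of classes. Minimizing $\mathcal A$ amounts to computing $\sim$.

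Order words by length, then lexicographically. For $p\not\sim q$, let $w(p,q)$ be the least word $w$ with $c(p\cdot w)\ne c(q\cdot w)$, and let $\ell(p,q)$ be its length. Put $p\prec q$ if $c(p\cdot w)<c(q\cdot w)$. This totally orders the classes.

A set $N$ of states is *indexed* if, for $p,q\in N$, their relative order and $\ell(p,q)$ are available in constant time. Once $N$ is sorted, $\ell(p,q)$ is the minimum of $\ell$ over consecutive states between $p$ and $q$. Given these values, a range-minimum table indexes $N$ in time $O(|N|\log|N|)$.

### 2.3. Hopcroft's algorithm and canonical codes

**Lemma 2.1.** Let $\pi$ be a partition of $Q$ into saturated blocks on which $c$ is constant, and let $\pi(q)$ be the block of $q$. From $\pi$, one can compute $\sim$ in time
$$O\Big(\sum_{q}(1+d(q))\Big(1+\log\frac{|\pi(q)|}{|[q]|}\Big)\Big).$$

*Proof.* Run Hopcroft's algorithm from $\pi$, with every block waiting for every letter. Processing a splitter $(W,a)$ costs $O(\sum_{q\in W}(1+d(q)))$. For a given letter, the successive processed splitters containing $q$ at least halve in size [6, 9]. They all contain $[q]$ and lie in $\pi(q)$. ∎

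Let $S$ be a strongly connected set of states; a single state counts as one. Its *exits* are the states outside $S$ reached from $S$ by one transition. Suppose that each exit comes with an integer identifying its class.

**Lemma 2.2.** In time $O(|S|\log(2|S|))$ one can compute a sequence $\mathrm{code}(S)$ of $O(|S|)$ integers with the following properties.

1. If $\mathrm{code}(S)=\mathrm{code}(S')$, then $S$ and $S'$ meet the same classes, and the computation matches their equivalent states.
2. If $S$ and $S'$ meet the same classes, and none of their exits lies in these classes, then $\mathrm{code}(S)=\mathrm{code}(S')$.

*Proof.* Replace each exit by a sink whose new output records its class, and minimize the result.

Berkholz, Bonsma and Grohe [5] compute the coarsest stable refinement of a colouring of a digraph of size $m$ in time $O(m\log m)$, with colour numbers that are invariant under isomorphism. Apply this to the minimized automaton, with states coloured by their outputs and each transition subdivided by a vertex coloured by its letter. Distinct states get distinct colours, which numbers them canonically. The code is the table of outputs and transitions in this numbering.

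Two codes are equal exactly when the minimized automata are isomorphic, which gives (1). Under the hypothesis of (2), equivalent states of $S$ leave $S$ by the same letters and into the same classes. The minimized automaton then consists of the classes met by $S$ and the sinks. The same holds for $S'$. ∎

### 2.4. Probabilistic model

Fix $0<\eta\le 1/2$. The set $F$ is *$\eta$-random* if the states are final independently, each with its own probability in $[\eta,1-\eta]$.

The case $\eta=1/2$ is the model in which [2] analyses a fixed transition structure. The general case includes smoothed analysis, where one takes any automaton and flips the finality of each state with probability $\eta$.

## 3. Main result

**Theorem 3.1.** There is a randomized algorithm with the following properties.

1. On every automaton with $n$ states, it stops in time $O(n\log n)$ and returns the minimal automaton with probability at least $1-ne^{-(\log_2 n)^4}$.
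2. For every transition structure with $n$ states and an $\eta$-random set of final states, its expected running time is $O(n(\log\log n)^2)$.

The constants depend only on $k$ and $\eta$. The error probability is over the coins of the algorithm alone.

Put $L=\lceil\log_2 n\rceil$ and
$$\lambda=L^4,\qquad R=\lambda^3,\qquad \Delta=\lambda^5,\qquad \theta=\lambda^{14}.$$
We assume $n\ge\lambda^{15}$, and leave the finitely many other sizes to Hopcroft's algorithm. All random draws below are uniform and independent.

### 3.1. Comparing two states

The following procedure is the equivalence test of Hopcroft and Karp [10], run breadth first, with shortcuts at an indexed set $N$.

**Compare$_N(p,q)$.** Start with the partition of $Q$ into singletons and a queue containing the empty word. While the queue is not empty, remove its first word $u$. Let $P$ and $P'$ be the parts containing $p\cdot u$ and $q\cdot u$, and apply the first case that holds.

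- (a) If $P=P'$, do nothing.
- (b) If $P$ contains $s\in N$ and $P'$ contains $t\in N$, then, provided $s\not\sim t$, record the candidate $u\,w(s,t)$ with the order of $s$ and $t$ as its verdict.
- (c) If $c(p\cdot u)\ne c(q\cdot u)$, record the candidate $u$ with the order of these outputs as its verdict, and stop the search.
- (d) Merge $P$ and $P'$, and append $ua_1,\dots,ua_k$ to the queue.

Return the length and the verdict of the least candidate, or "$p\sim q$" if there is none.

Words are processed in increasing order, and each part contains at most one state of $N$.

**Lemma 3.2.** Let $r$ be the number of merges.

1. The procedure returns the order of $p$ and $q$, and $\ell(p,q)$.
2. The number $r$ is at most the number of states outside $N$ reachable from $p$ or $q$. The time is $O(1+r\log(r+1))$, and it is $O(1+r)$ when $r\le\sqrt L$.
3. Fix the outputs on $N$, and let the other outputs be $\eta$-random. Then $\Pr(r\ge j)\le(1-\eta)^j$.

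*Proof.* (1) If $p\sim q$, every part consists of equivalent states and there is no candidate. Otherwise let $w=w(p,q)$.

When $u$ is processed, two states of the same part have the same output after every word $v$ with $uv\le w$. Indeed, each earlier merge joined $p\cdot u'$ and $q\cdot u'$ with $u'<u$, and then $u'v<uv\le w$.

So in case (b), $s$ agrees with $p\cdot u$, and $t$ with $q\cdot u$, on all such $v$. Hence no candidate is smaller than $w$. Moreover, if $u$ is a prefix of $w$, the candidate is $w$ and its verdict is correct.

No prefix of $w$ falls in case (a), and the search does not stop at a word smaller than $w$. The first prefix of $w$ that does not fall in case (d) therefore produces the candidate $w$.

(2) Each merge decreases the number of parts disjoint from $N$, which gives the bound on $r$. At most $kr+1$ words are processed, each stored as a node of the search tree with its two states.

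Candidates arise at leaves of this tree, and no leaf is a prefix of another. So the least candidate is the leftmost one of minimum length, and the words $w(s,t)$ are never needed, only their lengths.

Union by size gives the first time bound. While $r\le\sqrt L$, only $O(\sqrt L)$ states have been met. Such a set has $n^{o(1)}$ partitions, so unions and finds can be read from one precomputed table.

(3) The outputs affect only the moment at which the search stops. Thus $r\ge j$ requires $c$ to be constant on the parts of a fixed partition obtained by $j$ merges. Choose a representative in each part, from $N$ if possible. The $j$ other states lie outside $N$, and each must have the output of its representative. ∎

Part (3) is a form of the acyclic dependency graph argument of [2].

Call $\mathcal A$ *tame* if every call of Compare$_\emptyset$ makes fewer than $L^2$ merges. With $\eta$-random final states, $\mathcal A$ fails to be tame with probability at most $n^2(1-\eta)^{L^2}=O(1/n)$. In a tame automaton, Compare$_\emptyset$ takes time $O(L^3)$. Also $\ell(p,q)<L^2$ whenever $p\not\sim q$, since each proper prefix of $w(p,q)$ causes a merge.

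To *name* a state is to look for its class in a balanced search tree of representatives, inserting it if it is absent. In a tame automaton this costs $O(\lambda)$. We can therefore afford to name $O(n/\lambda)$ states, and so to explore small parts of $\mathcal A/{\sim}$.

### 3.2. First phase: forming small groups

This phase builds a set $D$, initially empty, together with a partition of $D$ into *groups*.

Draw $\lceil n/\lambda^4\rceil$ transitions and name their targets. The classes of these targets are *heavy* and all other classes are *light*. Then draw $\lceil n/\lambda^2\rceil$ states, called *seeds*, and name them.

A class $C$ outside $D$ is *wide* if at least $R$ other classes can be reached from $C$ by paths of $\mathcal A/{\sim}$ that, after $C$, visit only light classes outside $D$. As $D$ grows, the set of wide classes shrinks.

Repeat the following round $M=\lceil n/\lambda^{10}\rceil$ times.

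1. Draw a state $y$. If $y\notin D$, search $\mathcal A/{\sim}$ breadth first from $[y]$, naming the states met and entering only light classes outside $D$, until $R$ new classes are found. If $y\in D$ or $[y]$ is not wide, end the round. Otherwise the search gives a tree with root $[y]$ and $R$ other nodes.
2. From the leaves to the root, compute a subset $\Phi(C)$ of each node $C$. It contains the seeds of $C$, unless $C$ is the root. It also contains every $s\in C$ such that $s\cdot a\in\Phi(C')$ for some tree edge $C\xrightarrow{a}C'$. These states are found by following transitions backwards and comparing each source with the representative of $C$.
3. Add $\Phi([y])$ to $D$ as a group. Then, for each new group $G$ and each letter $a$ in turn, form $G'=\{q\notin D: q\cdot a\in G\}$. If $1\le|G'|\le\theta$, add $G'$ to $D$ as a new group. If $|G'|>\theta$, add nothing and call this an *overflow*.

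The *exact run* is the same process with $[y]$ in place of $\Phi([y])$. It does not depend on the seeds. In the exact run, $D$ and all groups are saturated at all times, by induction.

**Lemma 3.3.** For every automaton, the first phase coincides with the exact run with probability at least $1-ne^{-\lambda}$.

*Proof.* Fix all draws except the seeds. Consider a round of the exact run that builds a tree, and a state $y'\in[y]$. The $R$ nonempty words labelling paths from the root lead $y'$ into $R$ distinct classes, hence to $R$ distinct states. If one of these is a seed, step 2 puts $y'$ in $\Phi([y])$.

The probability that none is a seed is at most $(1-R/n)^{n/\lambda^2}\le e^{-\lambda}$. Each state plays the role of $y'$ at most once, since it then enters $D$. ∎

**Lemma 3.4.** With probability at least $1-ne^{-\lambda/k}$, every light class receives at most $\Delta$ transitions. Suppose that this holds, that $\mathcal A$ is tame and that the run is exact. Then the first phase takes time $O(n)$, reads the outputs of only $O(n/\lambda)$ states, and forms groups of size at most $\theta$.

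*Proof.* A class receiving more than $\Delta$ transitions is light with probability at most $(1-\Delta/kn)^{n/\lambda^4}\le e^{-\lambda/k}$.

Under the hypotheses, a light class has at most $\Delta+1$ states, by accessibility. The root of a tree has at most $\Delta$ states, since a letter maps it into a light class. So all groups have size at most $\theta$.

Steps 1 and 2 cost $O(R\lambda+R\Delta L^3)=O(\lambda^9)$ per round. Together with the initial naming, this totals $O(n/\lambda)$. Step 3 reads no output, and over the whole phase it scans each transition at most once. ∎

Now draw a sample $X$ of $\lceil n/\lambda^{14}\rceil$ states. The *kernel* $K$ is the set of classes reachable from $X$ by paths avoiding $D$. Every successor of a class of $K$ belongs to $K$ or is contained in $D$.

The next lemma is the purpose of the first phase. The proof of its first part is in the spirit of the sampling lemma of Karger, Klein and Tarjan [11].

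**Lemma 3.5.** For every automaton, the exact run has the following properties.

1. $\mathbb E|K|=O(n/\lambda)$.
2. With probability at least $1-ne^{-\lambda}$, each class not in $K$ is reachable from fewer than $\lambda^{15}$ states by paths avoiding $D$.

*Proof.* The sample $X$ is independent of $D$. It misses a given set of at least $\lambda^{15}$ states with probability at most $e^{-\lambda}$, which proves (2).

For (1), regard $X$ as drawn in advance. Let $D_i$ be the set $D$ after $i$ rounds. Let $Z_i$ be the set of states whose class is wide for $D_i$ and is reachable from $X$ by a path avoiding $D_i$. Then $Z_0\supseteq Z_1\supseteq\cdots$.

Suppose that round $i+1$ draws $y\in Z_i$ and has no overflow. Then every predecessor of a state of $D_{i+1}\setminus D_i$ lies in $D_{i+1}$. Following a path backwards from $[y]$, we see that some state of $X\setminus D_i$ enters $D$. So there are at most $|X|$ such rounds.

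Each overflow accounts for more than $\theta$ transitions, and no transition is counted twice. So there are at most $kn/\theta$ overflows.

Round $i+1$ draws a state of $Z_i$ with probability $\mathbb E|Z_i|/n$. Therefore
$$\frac{M\,\mathbb E|Z_M|}{n}\le\sum_{i<M}\frac{\mathbb E|Z_i|}{n}\le |X|+\frac{kn}{\theta},$$
and $\mathbb E|Z_M|=O(n/\lambda^4)$. The kernel has at most $|Z_M|$ wide classes.

Let $C\in K$ be a class that is not wide, and take a path from $X$ to $C$ avoiding $D$. Let $C_0$ be the last class on this path that is the first one, or is heavy, or immediately follows a wide class. Then $C_0$ is not wide, since otherwise the next class would qualify. All later classes are light. So each $C_0$ accounts for at most $R$ classes $C$, and
$$|K|\le|Z_M|+R\big(|X|+\lceil n/\lambda^4\rceil+k|Z_M|\big).$$
Taking expectations gives (1). ∎

### 3.3. Second phase: sorting the groups

Let $N$ be the set of states whose output was read during the first phase. Sort $N$ with Compare$_\emptyset$ and index it. Under the hypotheses of Lemma 3.4 this costs $O(\lambda|N|)=O(n)$.

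Then sort each group by merge sort with Compare$_N$, and compare consecutive states. When the groups are saturated, this gives all the classes contained in $D$.

**Lemma 3.6.** With $\eta$-random final states, the expected time spent in sorting the groups of size at most $\theta$ is $O(n\log^2\theta)$.

*Proof.* Condition on the draws of the first phase and on the outputs it read. This determines $N$ and the groups. The outputs outside $N$ remain independent, with their original laws.

For a state $x$ in a group of size at most $\theta$, let $r_x$ be the largest number of merges in a comparison of $x$ with a member of its group, in either order. By Lemma 3.2(3),
$$\Pr(r_x\ge j)\le2\theta(1-\eta)^j.$$
Hence $\mathbb E\,r_x=O(\log\theta)$, and the values $r_x>\sqrt L$ contribute $o(1)$ to $\mathbb E[r_x\log(r_x+1)]$. By Lemma 3.2(2), the most expensive comparison involving $x$ has expected cost $O(\log\theta)$.

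In merge sort, charge each comparison to the element that it outputs. Each state is charged $O(\log\theta)$ times. ∎

### 3.4. Third phase: the remaining states

We next process the strongly connected components outside $D$ from the bottom up, as in [1, 13, 16]. The difficulty is that a small component may be equivalent to a part of a much larger one, and there are exponentially many such parts. The following lemma deals with it.

**Lemma 3.7.** Let $\mathcal K$ be an indexed automaton with $m$ pairwise inequivalent states. After a preprocessing in expected time $O(m\log\lambda)$, the following query takes expected time $O(|S|\log^2\lambda)$. Given a strongly connected set $S$ of at most $\lambda$ new states whose exits lie in $\mathcal K$, find the states of $\mathcal K$ equivalent to those of $S$, or report that there are none.

*Proof.* If one state of $S$ has an equivalent in $\mathcal K$, then all do, and a traversal of $S$ finds them.

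*Preprocessing.* Let $W_0$ be the set of states of $\mathcal K$. Given $W_j$, let $H_j$ be the set of its states that receive more than $2k\lambda$ transitions from $W_j$.

For $h\in H_j$, let $B(h)$ consist of $h$ and the states reachable from $h$ through $W_j\setminus H_j$. Let $W_{j+1}$ be the union of $H_j$ and of those $B(h)$ that have at most $\lambda$ states. Since $|H_j|\le|W_j|/(2\lambda)$, we have $|W_{j+1}|\le|W_j|/2$, and $W_{j+1}$ is found in time $O(|W_j|)$.

The *level* of a state $z$ is the least $j$ with $z\notin H_j$. For this $j$ we have $z\in W_j$, so $z$ has at most $2k\lambda$ predecessors in $W_j$. Store them in a list sorted by $\prec$.

Finally, for each $j$, put in a hash table the code of every strongly connected component of size at most $\lambda$ of the graph induced on $W_j\setminus H_j$. The total cost is $O(m\log\lambda)$.

*Query.* Look for $\mathrm{code}(S)$ in the table. If $S$ has exits, also choose an exit $z$ of minimum level and a predecessor $s\in S$ of $z$, and look for $s$ in the list of $z$ by binary search. This takes $O(\log\lambda)$ comparisons. By Lemma 3.2(2), with the states of $\mathcal K$ as the indexed set, each costs $O(|S|\log\lambda)$. If either search succeeds, its answer is correct.

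*Completeness.* Suppose that the states of $S$ have equivalents in $\mathcal K$. These form a strongly connected set $S'$ with at most $\lambda$ states. Every transition from $S'$ leads to $S'$ or to an exit of $S$. Let $j$ be the last index with $S'\subseteq W_j$.

If some exit has level at most $j$, then so does $z$. The equivalent of $s$ is then in the list of $z$, and the binary search finds it.

Otherwise all exits of $S$ lie in $H_j$. We claim that $S'\cap H_j=\emptyset$. Suppose not. For each $h\in S'\cap H_j$ we have $B(h)\subseteq S'$, since a path leaving $S'$ enters $H_j$. Hence $B(h)\subseteq W_{j+1}$. By strong connectivity these sets $B(h)$ cover $S'$, which contradicts the choice of $j$.

So $S'$ is a strongly connected component of the graph induced on $W_j\setminus H_j$, and it contains no exit of $S$. By Lemma 2.2(2), $\mathrm{code}(S)=\mathrm{code}(S')$, and this code is in the table. ∎

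**Proposition 3.8.** Given the saturated set $D$, the classes it contains and the sample $X$, one can compute $\sim$. If $\mathcal A$ is tame and the conclusion of Lemma 3.5(2) holds, the expected time is $O(n\log^2\lambda+\lambda|K|)$.

*Proof.* *The kernel.* Compute $K$ by a search from $X$, naming the states met, in time $O(\lambda(|X|+|K|))$.

Let $\mathcal K$ be the automaton whose states are the classes of $K$ and their successors contained in $D$. Each of the latter is made a sink with a new output of its own. Since $D$ is saturated, turning its classes into such sinks does not change the equivalence between states outside $D$, and does not increase $\ell$.

Run Moore's algorithm on $\mathcal K$. At each iteration, number the blocks in the lexicographic order of the tuples formed by the old numbers of $p,p\cdot a_1,\dots,p\cdot a_k$. This sorts $\mathcal K$ by $\prec$, and the iteration that separates two states gives their value of $\ell$. There are $O(L^2)$ iterations, so $\mathcal K$ is indexed in time $O(\lambda|K|)$. Preprocess it by Lemma 3.7.

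*Known states.* Call a state *known* if it lies in $D$ or its class belongs to $K$. The known states form a saturated set. Process the strongly connected components $S$ of the graph induced on $Q\setminus D$, each after those it leads to.

- If an exit of $S$ is unknown, or lies in a class of $D$ that is not a state of $\mathcal K$, then the states of $S$ are unknown.
- Otherwise, if $|S|\le\lambda$, replace the exits by their classes and apply Lemma 3.7.
- Otherwise name one state of $S$, in time $O(\lambda)=O(|S|)$. If its class is in $K$, traverse $S$ to find the classes of the others. If not, the states of $S$ are unknown.

This finds all known states and their classes in expected time $O(n\log^2\lambda)$.

*Unknown states.* Call a component *basic* if its states are unknown and all its exits are known. By Lemma 3.5(2) it has fewer than $\lambda^{15}$ states. Compute the codes of the basic components, and number the distinct codes by hashing, in expected time $O(n\log\lambda)$.

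Every unknown state reaches a basic component through unknown states. Give it as *label* the least number of such a component. All labels are found in one pass over the components.

Equivalent unknown states $x$ and $x'$ have the same label. Indeed, suppose that a word $u$ leads $x$ through unknown states into a basic component $S$. The path labelled $u$ from $x'$ also visits only unknown states. Extend it through unknown states, by a word $v$, into a basic component $S'$. The path labelled $v$ from $x\cdot u$ visits only unknown states, so it stays in $S$.

Thus $S$ and $S'$ contain equivalent states. The same argument and strong connectivity show that they meet the same classes. Their exits are known, so their codes are equal by Lemma 2.2(2). Hence $x$ and $x'$ reach basic components with the same codes, and have the same label.

By Lemma 2.2(1), all states with a given label reach a common class outside $K$ by paths avoiding $D$. There are therefore fewer than $\lambda^{15}$ of them.

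Finally, apply Lemma 2.1 to the partition formed by the known classes and by the sets of unknown states with a given label and output. Its blocks are saturated, and $|\pi(q)|/|[q]|\le\lambda^{15}$ for every $q$. This last step costs $O(n\log\lambda)$. ∎

**Proof of the main theorem.** Run the three phases in parallel with Hopcroft's algorithm, and return the first answer obtained. The time is always $O(n\log n)$.

If the first phase coincides with the exact run, the answer is correct, since tameness and the other random events affect only the running time. Lemma 3.3 gives (1).

For (2), let $E$ be the event that $\mathcal A$ is tame, the run is exact, every light class receives at most $\Delta$ transitions, and the conclusion of Lemma 3.5(2) holds. The complement of $E$ has probability $O(1/n)$, so it contributes $O(\log n)$ to the expected time.

On $E$, Lemma 3.4 and Proposition 3.8 bound the time by $O(n\log^2\lambda+\lambda|K|)$, plus the cost of sorting groups of size at most $\theta$. Lemmas 3.5(1) and 3.6 bound the expectations of these two quantities without conditioning on $E$. The total is
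$$O(n\log^2\lambda+n\log^2\theta)=O(n(\log\log n)^2).\qquad∎$$

## 4. Tight bound for the uniform distribution

When the transitions are random too, a much simpler method is optimal. We use two published results.

- For a map from an $n$-element set to itself and a partition of this set, the coarsest refinement compatible with the map can be computed in time $O(n)$ (Paige, Tarjan and Bonic [15]).
- For $k\ge2$, the number of accessible transition structures with $n$ states, up to isomorphism, is $\Theta(n\,S(kn,n))$, where $S(\cdot,\cdot)$ denotes the Stirling numbers of the second kind (Korshunov [12]; Bassino and Nicaud [4]).

**Theorem 4.1.** There is a deterministic minimization algorithm, of worst-case complexity $O(n\log n)$, whose average complexity is $O(n)$ for a uniform accessible transition structure with $n$ states and $\eta$-random final states. In particular, the average complexity of minimization for the uniform distribution over accessible complete automata is $\Theta(n)$.

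*Proof.* Fix a letter $a$. Using [15], compute the partition $\pi$ in which $p$ and $q$ share a block when $c(p\cdot a^i)=c(q\cdot a^i)$ for all $i\ge0$. For $k=1$ this finishes the computation. For $k\ge2$, apply Lemma 2.1 to $\pi$. Since $xy\le x^2+y^2$, the time is
$$O\Big(\sum_q\big((1+d(q))^2+|\pi(q)|\big)\Big).\tag{1}$$

*Reduction to surjections.* View a structure on $Q$ as a map that gives a target to each of $kn+1$ arcs: the transitions, and one arc pointing to the initial state. Accessible structures are surjective, and each isomorphism class has $n!$ labellings.

In a surjection, at most $n$ arcs are alone in their fibre. By symmetry, for at least half of the surjections, the last arc can be removed without losing surjectivity. So there are at most $2n\cdot n!\,S(kn,n)$ surjections.

Accessible structures thus form at least a constant fraction of the surjections. It suffices to bound the expectation of (1) for a uniform surjection.

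In this model, $r\le n$ distinct arcs have prescribed targets with probability at most
$$\frac1{n(n-1)\cdots(n-r+1)}.\tag{2}$$
Indeed, the number of surjective completions is largest when the prescribed targets are distinct. The prescriptions with distinct targets are disjoint events of equal probability. Taking $r=2$ gives $\mathbb E\sum_q d(q)^2=O(n)$.

*Sizes of the blocks.* For $p\ne q$, let $j$ be the largest integer such that the $2j$ states $p\cdot a^i$ and $q\cdot a^i$, for $0\le i<j$, are distinct. Given the structure, $p$ and $q$ share a block with probability at most $(1-\eta)^j$.

If $j=t$, then either $p\cdot a^t=q\cdot a^t$, or one of these two states is among the previous $2t$. This event is covered by at most $(4t+1)n^{2t-1}$ prescriptions on $2t$ distinct arcs. By (2), its probability is $O(t/n)$ for $t\le\sqrt n$. So $p$ and $q$ share a block with probability
$$O\Big(\frac1n\sum_{t\ge1}t(1-\eta)^t\Big)+(1-\eta)^{\sqrt n}=O(1/n).$$
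Hence $\mathbb E\sum_q|\pi(q)|=O(n)$, and (1) has expectation $O(n)$. The lower bound is the cost of reading the input. ∎

## 5. Extensions

### 5.1. Other distributions of the final states

Independence is not needed in Theorem 3.1. It suffices that each state be final with probability in $[\eta,1-\eta]$ conditionally on the outputs of all the other states. This property implies Lemma 3.2(3), and it persists for the unread states after conditioning on the outputs read. These are the only uses of the distribution.

The algorithm does not depend on $\eta$, which may also tend to $0$. For $\eta\ge3/L$, the automaton is still tame with probability $1-O(1/n)$. In Lemma 3.6 we then have
$$\mathbb E[r_x\log(r_x+1)]=O(\eta^{-1}(\log\log n)^2).$$
The expected time is therefore $O(\eta^{-1}n(\log\log n)^3)$, with a constant depending only on $k$. For example, it is $o(n\log n)$ after flipping each state of an arbitrary automaton with probability $(\log n)^{-0.99}$.

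### 5.2. Possibly incomplete automata

Complete the automaton with a non-final sink. One output is then deterministic, so the bound in Lemma 3.2(3) becomes $(1-\eta)^{j-1}$. The rest of the proof is unchanged, and Theorem 3.1 holds for every incomplete accessible transition structure.

## 6. Open problems

We do not know whether linear average time is possible for every transition structure. The factor $(\log\log n)^2$ comes from the second phase and from Lemma 3.7. It would also be desirable to remove the small error probability of Theorem 3.1 and to reduce its constants, which are far too large for practical use.

The worst-case complexity of minimization is not settled here. By Theorem 3.1, however, no family of automata can require $\Omega(n\log n)$ time from every bounded-error algorithm once a constant fraction of its states have their finality flipped at random.
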